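\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Radial symmetry for H\'enon-type equations]{A short proof of radial symmetry for H\'enon-type equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avila and Brock on the radial symmetry of positive decaying solutions of $-\Delta u=f(|x|,u)$ in $\R^N\setminus\{0\}$, where $f(r,u)$ behaves like $r^{-\ell}u^q$ for large $r$ and small $u$. For $q<1$ the Moving Plane Method is applied to a power of $u$, and no asymptotic analysis is needed. For $q>1$ a one-sided bound at infinity suffices. One inequality between the parameters yields both this bound and a barrier that starts the planes.
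\end{abstract}

\maketitle

\section{Introduction}

The Moving Plane Method (MPM) of Alexandroff and Serrin \cite{Se,GNN,GNNrn} proves symmetry by comparing a solution with its reflections. In $\R^N$ the main obstacle is to make this comparison near infinity. It is most serious for slowly decaying solutions, such as those of the H\'enon equation $-\Delta u=|x|^{-\ell}u^q$, because the linearized equation then has a potential of order $|x|^{-2}$ which is not small. Avila and Brock \cite{AB} overcame this for a wide class of nonlinearities. The purpose of this note is to prove their main theorem more simply.

Let $N\ge3$ and
\[
q_1(\ell):=\frac{N-\ell}{N-2},\qquad q_2(\ell):=\frac{N+2-2\ell}{N-2},\qquad
\gamma:=\frac{2-\ell}{q-1}\quad(q\ne1),
\]
and put $q_S:=\frac{N+1}{N-3}$ for $N\ge4$. We study functions $u\in C^2(\R^N\setminus\{0\})$ with
\[
-\Delta u=f(|x|,u),\quad u>0\quad\text{in }\R^N\setminus\{0\},\qquad \lim_{|x|\to\infty}u(x)=0 .
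\]
Such a function solves problem {\bf(P)} if it extends continuously to $\R^N$, and problem {\bf(P)}$_{\mathbf 0}$ if $u(x)\to+\infty$ as $x\to0$. The hypotheses on the nonlinearity are
\begin{equation}\label{mono}
f\in C^1\big((0,\infty)\times(0,\infty)\big),\qquad f(r,u)\text{ is non-increasing in }r,
\end{equation}
and, for some $\ell\ge0$, $q>0$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{asym}
\left\{
\begin{aligned}
f(r,u)&=r^{-\ell}u^q\,[1+O(\omega^\varepsilon)],\\
f_r(r,u)&=-\ell r^{-\ell-1}u^q\,[1+O(\omega^\varepsilon)],\\
f_u(r,u)&=q r^{-\ell}u^{q-1}\,[1+O(\omega^\varepsilon)],
\end{aligned}
\right.
\qquad\text{as }\omega:=(r^{-2}+u^2)^{1/2}\to0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{AB}}]\label{main}
Let $f$ satisfy \eqref{mono} and \eqref{asym}, and let $u$ solve {\bf(P)} or {\bf(P)}$_{\mathbf 0}$. Suppose that we are in one of two cases:
\begin{itemize}
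\item[\bf(i)] $0\le\ell<2$, $q>q_1(\ell)$ and $q\ne q_2(\ell)$. When $q\ge\frac{N+2}{N-2}$, it is also required that $u(x)\le c|x|^{-\gamma}$ for some $c>0$. When $N\ge4$, it is also required that $q\le q_S$, with strict inequality if $\ell=0$.
\item[\bf(ii)] $2<\ell<N$ and $0<q<q_1(\ell)$.
\end{itemize}
Then there are $x^0\in\R^N$ and $U\in C^1(0,\infty)$ with $U'<0$ such that $u(x)=U(|x-x^0|)$ for $x\ne x^0$. The center is $x^0=0$ whenever $\ell>0$ or $u$ solves {\bf(P)}$_{\mathbf 0}$.
\end{theorem}

The proof in \cite{AB} first determines the limit of $|x|^\gamma u(x)$ at infinity, in both cases. It imports upper bounds from \cite{AB08}, a lower bound from \cite{BP}, and the sharp uniqueness theorem of \cite{BVV} on the sphere. It then needs bounds for derivatives up to third order, two energy estimates, and a case analysis to select a barrier. The proof below uses none of these results. It rests on three observations.

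\begin{itemize}
\item[\bf1.] In case {\bf(ii)} the asymptotic analysis can be dropped altogether. For $q<p<1$, the difference between $u^{1-p}$ and its reflection has no positive maximum far from the origin.
\item[\bf2.] In case {\bf(i)} the sharp theorem on the sphere is not needed. The parameters satisfy the inequality of Lemma \ref{param}, under which uniqueness follows by integrating one Bochner identity. The same identity gives the Liouville theorem behind the upper bound for $u$, and the same inequality gives the barrier in the whole range {\bf(i)}.
\item[\bf3.] The barrier requires only an estimate from above for $\limsup|x|^\gamma u$. One energy identity and compactness in $C^1$ provide it.
\end{itemize}

Section 2 discusses earlier work and lists the standard tools. Section 3 contains the estimate at infinity for case {\bf(i)}. In Section 4 we prove a maximum principle at infinity for both cases, and in Section 5 we move the planes.

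\section{Preliminaries}

For $\ell=0$ and smooth solutions, symmetry results of this kind are due to Zou \cite{Z1,Z3}, who used higher order expansions at infinity. Naito \cite{Na} treated fast decay by dividing the difference of $u$ and its reflection by a positive supersolution. Avila and Brock reached slow decay with supersolutions of the form $x_1|x|^{-s-1}$ \cite[Theorem 4.2]{AB}, and we borrow this family from them. The recent work \cite{EMSV} on singular solutions for the $p$-Laplacian assumes an integrability condition which excludes slow decay. We know of no proof of the full Theorem \ref{main} other than that of \cite{AB}.

The individual devices used below are known. The plan of Section 3 (upper bound, energy, limit equation on the sphere) is that of \cite{GS,BVV,Z1,AB}. Lemma \ref{liou}(a) is the Liouville theorem of Gidas and Spruck \cite{GS}, and Lemma \ref{liou}(b) is a special case of \cite[Theorem 6.1]{BVV}. We prove both. The identity used for this goes back to Obata \cite{Ob} and to \cite{GS,BVV}; in the form given here it is found in Dupaigne, Gentil and Zugmeyer \cite[Section 2]{DGZ} (integrated, on compact manifolds) and in Ciraolo, Farina and Polvara \cite[Section 2]{CFP} (pointwise). The rescaling in Lemma \ref{bound} is a version of the doubling argument of \cite{PQS,PS}. Passing to a power of $u$ is familiar from uniqueness proofs for sublinear equations, see Brezis and Kamin \cite{BK}.

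We use without proof only Bochner's formula and the following textbook facts \cite{GT}.
\begin{itemize}
\item The interior $W^{2,p}$ and Schauder estimates, and the weak maximum principle.
\item The Strong Maximum Principle and Hopf's Lemma. Let $z\ge0$ be a $C^2$ solution of $-\Delta z\ge cz$ in a connected open set, with $c$ locally bounded. Then $z\equiv0$ or $z>0$. In the second case, the inner normal derivative is positive at any flat boundary point where $z$ vanishes, provided $z$ is $C^1$ and $c$ is bounded up to the boundary near that point.
\end{itemize}
In particular, if $q>1$, a nonnegative $C^1$ weak solution of $-\Delta V+aV=V^q$ on $\R^N$ or $\Sph$ is either zero, or positive and smooth.

We write $x=(x_1,x')$ and $B_R:=\{|x|<R\}$. The positive constants $c,C$ may change from line to line. The origin is handled by the next lemma.

\begin{lemma}\label{point}
Let $B$ be a closed ball with center $y$, and let $m\ge0$. If $z\in C(B)\cap C^2(B\setminus\{y\})$ satisfies $z>0$ and $-\Delta z+m^2z\ge0$ in $B\setminus\{y\}$, then $z(y)>0$.
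\end{lemma}

\begin{proof}
Choose $\delta>0$ with $z\ge\delta e^{mx_1}$ on $\partial B$. For each $\eta>0$, the weak maximum principle gives $z+\eta|x-y|^{2-N}\ge\delta e^{mx_1}$ in $B\setminus\{y\}$. Let $\eta\to0$ and then $x\to y$.
\end{proof}

From now on $u$ is as in Theorem \ref{main}, and $u(0)\in[0,+\infty]$ denotes its limit at the origin. By \eqref{asym}, $f(r,\tau)>0$ for large $r$ and small $\tau$, and by \eqref{mono} this remains true for all $r$. If $u(0)$ were zero, $u$ would thus be superharmonic in a punctured ball, contrary to Lemma \ref{point}. So $u$ is a continuous map from $\R^N$ to $(0,+\infty]$.

\section{Asymptotic estimates at infinity}

This section concerns case {\bf(i)} only. There $q>1$ and $0<\gamma<N-2$. Put
\[
a:=\gamma(N-2-\gamma),\qquad \mu:=(q-1)a=(2-\ell)(N-2-\gamma),\qquad d:=2+\frac4{q-1}.
\]
Then $q<\frac{N+2}{N-2}$ means $d>N$. The condition involving $q_S$ says that
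\begin{equation}\label{dim}
d\ge N-1,\qquad\text{and}\quad d>N-1\ \text{ if }\ell=0 .
\end{equation}
For $N=3$, \eqref{dim} holds automatically.

\begin{lemma}\label{param}
We have $\ \mu<\dfrac{d}{d-1}\,(N-2)\le N-1$.
\end{lemma}

\begin{proof}
The second inequality is equivalent to $d\ge N-1$. The first says that $h(N-2)>0$ for the affine function $h(s):=\frac{d}{d-1}s-(2-\ell)(s-\gamma)$. Since $2\gamma=\frac12(2-\ell)(d-2)\le d-2$,
\[
h(0)=(2-\ell)\gamma>0,\qquad h(d-1)=\tfrac\ell2(d-2\gamma)\ge\ell .
\]
By \eqref{dim}, $N-2$ lies in $(0,d-1]$, and in $(0,d-1)$ if $\ell=0$. Hence $h(N-2)>0$.
\end{proof}

\begin{lemma}\label{liou}
{\rm(a)} If $d>N$, then $-\Delta V=V^q$ has no smooth positive solution in $\R^N$.

{\rm(b)} The only smooth positive solution of $-\Delta_\theta V+aV=V^q$ on $\Sph$ is $V\equiv a^{1/(q-1)}$.
\end{lemma}

\begin{proof}
Let $(n,\kappa,\nu):=(N,0,0)$ in (a) and $(n,\kappa,\nu):=(N-1,N-2,\mu)$ in (b). The underlying space has dimension $n$ and constant Ricci curvature $\kappa$. If $V$ is a positive solution, then $\Phi:=V^{-(q-1)/2}$ satisfies
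\begin{equation}\label{press}
\Phi\Delta\Phi=\frac d2|\nabla\Phi|^2-\frac\nu2\Phi^2+\frac{q-1}2 .
\end{equation}
Set $X:=\frac12\nabla|\nabla\Phi|^2-\frac1d\Delta\Phi\,\nabla\Phi$ and $Y:=\Phi^{1-d}X$. Bochner's formula gives
\[
\dv X=|\nabla^2\Phi|^2-\frac1d(\Delta\Phi)^2+\kappa|\nabla\Phi|^2+\frac{d-1}d\,\nabla\Phi\cdot\nabla\Delta\Phi ,
\]
and the gradient of \eqref{press} reads $\nabla\Delta\Phi=d\,\Phi^{-1}X-\nu\nabla\Phi$. So the terms containing $X\cdot\nabla\Phi$ cancel in $\dv Y$. Using $(\Delta\Phi)^2\le n|\nabla^2\Phi|^2$, we obtain
\begin{equation}\label{boch}
\dv Y\ge\Phi^{1-d}\Big[\Big(1-\frac nd\Big)|\nabla^2\Phi|^2+\Big(\kappa-\frac{d-1}d\,\nu\Big)|\nabla\Phi|^2\Big].
\end{equation}

(b) The first coefficient in \eqref{boch} is nonnegative by \eqref{dim}, and the second is positive by Lemma \ref{param}. Integration over $\Sph$ shows that $\Phi$ is constant.

(a) Let $G:=\Phi|\nabla^2\Phi|$. By \eqref{press}, $1+|\nabla\Phi|^2\le CG$. Hence
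\[
|Y|\le C\Phi^{1-d}|\nabla^2\Phi||\nabla\Phi|\le C\Phi^{-d}G^{3/2},
\qquad\text{while}\qquad \dv Y\ge c\,\Phi^{-d-1}G^2>0 .
\]
Since $G\ge c$ and $\frac32(1+\frac1d)\le2$, it follows that $|Y|^{1+1/d}\le C\dv Y$. The divergence theorem and H\"older's inequality now show that $F(r):=\int_{B_r}\dv Y>0$ satisfies
\[
F(r)^{1+1/d}\le\Big(\int_{\partial B_r}|Y|\Big)^{1+1/d}\le Cr^{(N-1)/d}\int_{\partial B_r}|Y|^{1+1/d}\le Cr^{(N-1)/d}F'(r).
\]
Thus $(F^{-1/d})'\le-c\,r^{-(N-1)/d}$. As $d>N-1$, the positive function $F^{-1/d}$ would tend to $-\infty$, which is absurd.
\end{proof}

\begin{lemma}\label{bound}
We have $u(x)=O(|x|^{-\gamma})$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For $d\le N$ this is a hypothesis. Let $d>N$, and suppose that $|x_j|\to\infty$ and $|x_j|^\gamma u(x_j)\to\infty$. Put $k:=2/(q-1)$, so that $\gamma=k(1-\ell/2)$. Let $D_j$ be the closed ball with center $x_j$ and radius $|x_j|/2$, and let $y_j$ maximize $\dist(y,\partial D_j)^k u(y)$ over $D_j$. Set
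\[
\delta_j:=\dist(y_j,\partial D_j),\qquad \rho_j:=|y_j|^{\ell/2}u(y_j)^{-1/k},\qquad V_j(\xi):=\frac{u(y_j+\rho_j\xi)}{u(y_j)} .
\]
We have $\delta_j\le\frac12|x_j|\le|y_j|\le\frac32|x_j|$. By the choice of $y_j$,
\[
(\delta_j/\rho_j)^k\ge|y_j|^{-k\ell/2}\,(|x_j|/2)^k u(x_j)\ge c|x_j|^\gamma u(x_j)\to\infty ,
\]
and $V_j(\xi)\le2^k$ for $|\xi|\le\delta_j/(2\rho_j)$. Since $\rho_j/|y_j|\to0$ and $u$ vanishes at infinity, \eqref{asym} gives $-\Delta V_j=(1+o(1))V_j^q$ locally uniformly. A subsequence therefore converges in $C^1_{loc}(\R^N)$ to a nonnegative solution of $-\Delta V=V^q$ with $V(0)=1$. This contradicts Lemma \ref{liou}(a).
\end{proof}

\begin{theorem}\label{limsup}
In case {\bf(i)},
\[
\limsup_{|x|\to\infty}|x|^{2-\ell}u(x)^{q-1}\le a\qquad\text{and}\qquad u(x)+|x||\nabla u(x)|=O(|x|^{-\gamma})\ \text{ as }|x|\to\infty .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bound}, $v(t,\theta):=e^{\gamma t}u(e^t\theta)$ is bounded on $[0,\infty)\times\Sph$. By \eqref{asym} it solves
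\begin{equation}\label{cyl}
v_{tt}+bv_t+\Delta_\theta v-av+v^q=g,\qquad |g|\le Ce^{-\varepsilon\min\{1,\gamma\}t},
\end{equation}
where $b:=N-2-2\gamma$. Here $b\ne0$ because $q\ne q_2(\ell)$. By interior estimates, $v$ is bounded in $C^{1,1/2}([1,\infty)\times\Sph)$, which proves the second assertion. Moreover, the energy
\[
E(t):=\int_{\Sph}\Big(\frac{v_t^2-|\nabla_\theta v|^2-av^2}2+\frac{v^{q+1}}{q+1}\Big)\,d\theta
\]
is bounded for $t\ge1$, and $E'=\int_{\Sph}(gv_t-bv_t^2)\,d\theta$ by \eqref{cyl}. Since $gv_t$ is integrable, so is $v_t^2$.

Let $t_j\to\infty$. A subsequence of $v(t_j+\cdot,\cdot)$ converges in $C^1_{loc}(\R\times\Sph)$ to some $V\ge0$, and $V_t=0$ because $v_t^2$ is integrable. So $V$ solves $-\Delta_\theta V+aV=V^q$ on $\Sph$, and $V\equiv0$ or $V\equiv a^{1/(q-1)}$ by Lemma \ref{liou}(b). The sequence $t_j$ was arbitrary and $|x|^{2-\ell}u^{q-1}=v^{q-1}$, so the first assertion follows.
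\end{proof}

\section{A maximum principle at infinity}

For $\lambda\ge0$ let
\[
T^\lambda:=\{x_1=\lambda\},\quad \Sigma(\lambda):=\{x_1>\lambda\},\quad x^\lambda:=(2\lambda-x_1,x'),\quad u^\lambda(x):=u(x^\lambda).
\]
In $\Sigma(\lambda)$ we have $|x^\lambda|\le|x|$, so \eqref{mono} implies
\begin{equation}\label{super}
-\Delta u^\lambda\ge f(|x|,u^\lambda)\qquad\text{in }\Sigma(\lambda)\setminus\{0^\lambda\}.
\end{equation}

\begin{theorem}\label{mp}
In both cases {\bf(i)} and {\bf(ii)} there is $R>0$ such that $u(x)<u(0)$ for $|x|\ge R$ and, for every $\lambda>0$,
\[
u\le u^\lambda\ \text{ in }\Sigma(\lambda)\cap\overline{B_R}\qquad\Longrightarrow\qquad u\le u^\lambda\ \text{ in }\Sigma(\lambda).
\]
\end{theorem}

\begin{proof}
The first property holds for all large $R$, since $u(0)>0$. In each case we impose one more condition on $R$, not depending on $\lambda$. Suppose that the implication fails for some $\lambda>0$. Then the open set $\Omega:=\{x\in\Sigma(\lambda):u>u^\lambda\}$ is nonempty and lies outside $\overline{B_R}$, and $u=u^\lambda$ on $\partial\Omega$. Also $0^\lambda\notin\Omega$, because $u^\lambda<u<u(0)$ in $\Omega$. So $u^\lambda$ is $C^2$ and satisfies \eqref{super} in $\Omega$.

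\smallskip
\emph{Case} {\bf(i)}. The function $\varphi(x):=x_1|x|^{-s-1}$ is positive on $\overline\Omega$ and solves
\[
-\Delta\varphi=K|x|^{-2}\varphi,\qquad K:=N-1+s(N-2-s).
\]
For $s=\gamma$, Lemma \ref{param} gives $K=N-1+a>\mu+a=qa$. Fix $s<\gamma$ so close to $\gamma$ that still $K>qa$. By \eqref{asym}, Theorem \ref{limsup} and $q>1$, we can choose $R$ such that
\begin{equation}\label{R1}
f_u(|x|,\tau)<K|x|^{-2}\qquad\text{for }|x|\ge R,\ \ 0<\tau\le u(x).
\end{equation}
Let $w:=u-u^\lambda$. We claim that $w\le Cx_1|x|^{-\gamma-1}$ for large $x\in\Omega$. If $x_1\ge|x|/2$, this follows from $w\le u\le C|x|^{-\gamma}$. Otherwise $|x'|\ge|x|/2$. Then the segment from $x^\lambda$ to $x$, whose length is at most $2x_1$, stays outside $B_{|x|/2}$, and the gradient bound of Theorem \ref{limsup} gives the claim.

Since $s<\gamma$, the quotient $w/\varphi$ tends to zero at infinity in $\Omega$. It therefore attains a maximum $M>0$ at some $y\in\Omega$, and $w-M\varphi$ has a local maximum there. Using \eqref{super} and \eqref{R1}, we get at $y$
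\[
K|y|^{-2}w=-M\Delta\varphi\le-\Delta w\le f(|y|,u)-f(|y|,u^\lambda)<K|y|^{-2}w ,
\]
a contradiction.

\smallskip
\emph{Case} {\bf(ii)}. Here $q<1$; fix $p\in(q,1)$. By \eqref{asym} we can choose $R$ such that $\tau f_u(|x|,\tau)<pf(|x|,\tau)$ for $|x|\ge R$ and $0<\tau\le u(x)$. For these $x$, the function $\tau\mapsto\tau^{-p}f(|x|,\tau)$ is strictly decreasing on $(0,u(x)]$. Let $z:=u^{1-p}$ and $z^\lambda:=(u^\lambda)^{1-p}$. In $\Omega$,
\begin{align*}
-\Delta z&=(1-p)\,\frac{f(|x|,u)}{u^p}+\frac p{1-p}\,\frac{|\nabla z|^2}{z},\\
-\Delta z^\lambda&\ge(1-p)\,\frac{f(|x|,u^\lambda)}{(u^\lambda)^p}+\frac p{1-p}\,\frac{|\nabla z^\lambda|^2}{z^\lambda}.
\end{align*}
Since $0<z-z^\lambda<z$ in $\Omega$ and $z$ vanishes at infinity, $z-z^\lambda$ attains its maximum at some $y\in\Omega$. There $\nabla z=\nabla z^\lambda$, $z>z^\lambda$ and $u>u^\lambda$. Subtracting the two relations gives $-\Delta(z-z^\lambda)(y)<0$, which is impossible at a maximum.
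\end{proof}

\section{Moving Plane Method and symmetry}

\begin{proof}[Proof of Theorem \ref{main}]
We treat both problems and both cases together. Let $R$ be as in Theorem \ref{mp}, and let
\[
A:=\{\lambda>0:\ u<u^\lambda\text{ in }\Sigma(\lambda)\}.
\]

\emph{Step 1: If $\lambda>0$ and $u\le u^\lambda$ in $\Sigma(\lambda)$, then either $u\equiv u^\lambda$, or $\lambda\in A$ and $u_{x_1}<0$ on $T^\lambda$.}

By \eqref{super}, $z:=u^\lambda-u\ge0$ satisfies $-\Delta z\ge c(x)z$ in the connected set $\Sigma(\lambda)\setminus\{0^\lambda\}$. Here $c(x):=\int_0^1f_u(|x|,u+tz)\,dt$ is continuous at every point of $\overline{\Sigma(\lambda)}$ where $z$ is finite. If $z\not\equiv0$, then $z>0$ in $\Sigma(\lambda)\setminus\{0^\lambda\}$ by the Strong Maximum Principle, and $-2u_{x_1}=z_{x_1}>0$ on $T^\lambda$ by Hopf's Lemma. Finally, $z(0^\lambda)$ is infinite for {\bf(P)}$_{\mathbf 0}$, and it is positive for {\bf(P)} by Lemma \ref{point}.

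\smallskip
\emph{Step 2: $A$ contains $[R,\infty)$ and is open.}

For $\lambda\ge R$ the set $\Sigma(\lambda)\cap\overline{B_R}$ is empty, and $u(0^\lambda)<u(0)$. So $\lambda\in A$ by Theorem \ref{mp} and Step 1.

Now suppose that $\lambda_j\to\lambda\in A$ with $\lambda_j\notin A$. For large $j$ we have $u(0^{\lambda_j})<u(0)$, and hence $u\not\equiv u^{\lambda_j}$. By Step 1 and Theorem \ref{mp}, there are points $y_j\in\Sigma(\lambda_j)\cap\overline{B_R}$ with $u(y_j)>u^{\lambda_j}(y_j)$. A limit point $y$ of this sequence satisfies $u(y)\ge u^\lambda(y)$, so $y\in T^\lambda$. The mean value theorem then gives $u_{x_1}(y)\ge0$, contrary to Step 1.

\smallskip
\emph{Step 3: Radial symmetry.}

Let $\Lambda\ge0$ be the smallest number with $(\Lambda,\infty)\subset A$. By Step 1 and continuity, $u_{x_1}<0$ and $u\le u^\Lambda$ in $\Sigma(\Lambda)$. If $\Lambda>0$, then $\Lambda\notin A$ by Step 2, so that $u\equiv u^\Lambda$.

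The same argument gives a number $\Lambda(e)\ge0$ for every unit vector $e$. If $\Lambda(e)$ or $\Lambda(-e)$ is positive, $u$ is symmetric about the corresponding hyperplane. If both vanish, the two opposite inequalities show that $u$ is symmetric about $\{x\cdot e=0\}$. In either event $u$ has a hyperplane of symmetry orthogonal to $e$, and $\partial_eu\ne0$ off this hyperplane.

Let $x^0$ be a point where $u:\R^N\to(0,+\infty]$ is maximal. Then $x^0$ lies on all these hyperplanes, and hence $u(x)=U(|x-x^0|)$. Rotate the coordinates so that $x^0=(|x^0|,0)$. The hyperplane orthogonal to the $x_1$-axis is then $T^\Lambda$ with $\Lambda=|x^0|$. Therefore $U(r)=u(\Lambda+r,0)$ is of class $C^1$, and $U'(r)<0$ for $r>0$.

\smallskip
\emph{Step 4: The center.}

Suppose that $x^0\ne0$, so that $\Lambda>0$ and $u\equiv u^\Lambda$. Then $u(0)=u(0^\Lambda)<\infty$, which excludes {\bf(P)}$_{\mathbf 0}$. The equation also gives $f(|x|,u(x))=f(|x^\Lambda|,u(x))$ for large $x\in\Sigma(\Lambda)$, where $|x|-2\Lambda\le|x^\Lambda|<|x|$. This excludes $\ell>0$, for in that case $f_r(r,\tau)<0$ for large $r$ and small $\tau$ by \eqref{asym}.
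\end{proof}

\begin{remark}
The expansion of $f_r$ entered only in Step 4. In case {\bf(ii)}, Steps 1--3 used only \eqref{mono} and the inequalities $f>0$ and $\tau f_u<pf$ for large $r$, small $\tau$ and some $p\in(0,1)$. Under these weaker assumptions, every solution of {\bf(P)} or {\bf(P)}$_{\mathbf 0}$ is thus radially symmetric and decreasing about some point.
\end{remark}

\end{document}
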